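\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Acl}{\hat{\mathfrak A}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Fano manifolds and Ricci-flat manifolds]{On the homeomorphism type of Fano manifolds of arbitrary Picard number}
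\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the topology of Fano manifolds with that of Ricci-flat K\"ahler manifolds, in all dimensions and with no assumption on the second Betti number. If two such manifolds are homeomorphic, we show that both split into factors of odd dimension, each Fano factor being homotopy equivalent to a Calabi-Yau factor. Hence the hypothesis $b_2=1$ in a theorem of Oguiso and Peternell can be dropped for every Fano manifold of even dimension which is not a product of two manifolds of odd dimension. In dimension six only ten families remain, and excluding them is equivalent to the open problem for threefolds. Finally, we show that a weak Fano fourfold is never even homotopy equivalent to a Ricci-flat K\"ahler fourfold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds in this paper are smooth, connected, compact and without boundary. An $n$-fold is a complex manifold of complex dimension $n$. Homeomorphisms and homotopy equivalences are \emph{not} required to preserve orientations.

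\begin{definition}
A homotopy equivalence $\varphi:M\to N$ of manifolds is a \emph{p-equivalence} if $\varphi^*p_i(N)=p_i(M)$ in $H^{4i}(M,\Q)$ for all $i$, where $p_i$ denotes the $i$-th Pontrjagin class.
\end{definition}

By Novikov's theorem, every homeomorphism is a p-equivalence.

A projective manifold $X$ of positive dimension is \emph{Fano} if $-K_X$ is ample, and \emph{weak Fano} if $-K_X$ is nef and big. By a \emph{Ricci-flat manifold} we mean a K\"ahler manifold $Y$ with $c_1(Y)=0$ in $H^2(Y,\R)$. A simply connected Ricci-flat $n$-fold is \emph{Calabi-Yau} if $h^{p,0}=0$ for $0<p<n$, and \emph{hyperk\"ahler} if $H^{2,0}$ is spanned by a symplectic form. We are concerned with the following

\begin{problem}\label{prob}
Can a Fano manifold be homeomorphic to a Ricci-flat manifold?
\end{problem}

No example is known. The first open case was raised by Nakamura \cite{Na96} and by Campana and Peternell \cite{CP94}, for cubics and for intersections of two quadrics; see \cite[Question 1.3]{OP20} and \cite[Section 1]{Li26}.

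\begin{question}\label{q3}
Is some Fano $3$-fold homeomorphic to a Calabi-Yau $3$-fold?
\end{question}

More is known in even dimension $n\ge 4$. Oguiso and Peternell \cite[Theorem 1.4]{OP20} proved that there is no orientation preserving homeomorphism between a Fano $n$-fold $X$ and a Ricci-flat manifold $Y$, provided that $n=4$ or $b_2(X)=1$. Recently P.~Li \cite[Theorem 2.1]{Li26} extended this to weak Fano manifolds and to arbitrary homeomorphisms, under the same proviso. Both proofs compare $\Ah$-genera, and show that \emph{at least one} factor in the Beauville-Bogomolov decomposition of $Y$ has odd dimension (\cite[Theorem 3.1]{OP20}). Once such a factor is present, all Pontrjagin numbers of $Y$ vanish, so they say nothing about the other factors. For instance, this method does not apply to the product of a Calabi-Yau $3$-fold with another Calabi-Yau manifold.

Our first main result needs no assumption on $b_2$.

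\begin{theorem}\label{thmA}
Let $X$ be a Fano manifold of even dimension which is not isomorphic to a product of two Fano manifolds of odd dimension. Then $X$ is not homeomorphic to a Ricci-flat manifold.
\end{theorem}

This follows from a structure theorem which is valid in every dimension. It replaces ``at least one factor'' by ``every factor'', and it shows that the Fano manifold splits as well.

\begin{theorem}\label{thmB}
Let $X$ be a Fano manifold which is homeomorphic, or just p-equivalent, to a Ricci-flat manifold $Y$. Then there are biholomorphic splittings
$$X\simeq X_1\times\dots\times X_r\,,\qquad Y\simeq Y_1\times\dots\times Y_r$$
such that the following holds for every $i$.
\begin{enumerate}
\item $Y_i$ is a Calabi-Yau manifold of odd dimension at least $3$.
\item $X_i$ is a Fano manifold which is p-equivalent to $Y_i$.
\item $X_i$ is not a product of two projective manifolds of positive dimension.
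\end{enumerate}
\end{theorem}

We do not settle Problem \ref{prob} for Calabi-Yau manifolds of odd dimension. By Theorem \ref{thmB}, this is the only case left, up to p-equivalence. The exception in Theorem \ref{thmA} cannot be removed without settling that case: if $X$ and $Y$ are homeomorphic, then so are $X\times X$ and $Y\times Y$.

The main step is a splitting theorem in which Ricci-flat manifolds play no role. Recall that the \emph{pseudoindex} $\iota_X$ of a Fano manifold $X$ is the least value of $-K_X\cdot C$ on rational curves $C\subset X$.

\begin{theorem}\label{thmC}
Let $X$ be a Fano manifold with $\iota_X\ge 2$. Assume that $X$ is p-equivalent to a product $M_1\times\dots\times M_r$ of real manifolds of positive dimension. Then $X$ is biholomorphic to a product $X_1\times\dots\times X_r$ of Fano manifolds, with $X_i$ p-equivalent to $M_i$.
\end{theorem}

The proof starts from an idea of Wi\'sniewski \cite{Wi98}: an extremal ray of length at least two is visible in the cohomology algebra, because the hard Lefschetz property fails on the hyperplane orthogonal to it. We apply this to the automorphisms of the cohomology algebra which rescale the K\"unneth factors, and obtain a finite morphism from $X$ onto a product. The Pontrjagin classes then force this morphism to have degree one.

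In low dimensions the outcome is explicit.

\begin{theorem}\label{thmD}
\begin{enumerate}
\item A Fano $5$-fold is never diffeomorphic to a Ricci-flat manifold.
\item A Fano $6$-fold is homeomorphic to a Ricci-flat manifold if and only if it is a product of two del Pezzo $3$-folds of degree at most $4$, each of which is diffeomorphic to a Calabi-Yau $3$-fold. In particular, Problem \ref{prob} has the same answer in dimensions $3$ and $6$.
\end{enumerate}
\end{theorem}

Thus all Fano $6$-folds outside ten deformation families are excluded, although Fano $6$-folds are far from being classified.

Our last result concerns arbitrary homotopy equivalences, which need not preserve the Pontrjagin classes.

\begin{theorem}\label{thmE}
\begin{enumerate}
\item If a Ricci-flat manifold $Y$ is homotopy equivalent to a Fano manifold, then $Y$ is a product of Calabi-Yau manifolds of dimension at least $3$.
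\item A weak Fano $4$-fold is never homotopy equivalent to a Ricci-flat manifold.
\end{enumerate}
\end{theorem}

A weak Fano manifold with $b_2=1$ is Fano and is not a product. So Theorems \ref{thmA} and \ref{thmE}(2) contain both \cite[Theorem 1.4]{OP20} and \cite[Theorem 2.1]{Li26}.

In Section \ref{s8} we return to the remaining case. We point out a Fano $6$-fold and a Ricci-flat $6$-fold whose cohomology rings and Pontrjagin classes agree modulo torsion. These invariants alone therefore cannot remove the exception in Theorem \ref{thmA}.

\section{Preliminaries from differential topology}\label{s2}

We use the conventions of \cite{MS74}. Thus, on a complex manifold, $p_1=c_1^2-2c_2$, and $w_2$ is the reduction of $c_1$ modulo $2$. The first two assertions below are due to Wu (see \cite[Sections 11 and 19]{MS74}), the third to Novikov \cite{No65}.

\begin{theorem}\label{wu}
Let $\varphi:M\to N$ be a homotopy equivalence of orientable manifolds.
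\begin{enumerate}
\item $\varphi^*w_2(N)=w_2(M)$ in $H^2(M,\Z/2)$.
\item $\varphi^*p_1(N)=p_1(M)$ in $H^4(M,\Z/3)$.
\item If $\varphi$ is a homeomorphism, then it is a p-equivalence.
\end{enumerate}
\end{theorem}

Let $\Acl(M)\in H^*(M,\Q)$ be the total $\Ah$-class of $M$. It is a universal polynomial in the Pontrjagin classes, and it is multiplicative for products. For oriented $M$ we put $\Ah(M)=\int_M\Acl(M)$. As in Hirzebruch and Kodaira \cite{HK57}, we write the Riemann-Roch formula for a line bundle $D$ on a complex manifold $X$ in the form
\begin{equation}\label{rr}
\chi(X,D)=\int_X e^{\,c_1(D)+c_1(X)/2}\,\Acl(X)\,.
\end{equation}

A weak Fano manifold $X$ is simply connected \cite{Ta00}, and $H^q(X,\sO_X)=0$ for $q>0$ by Kawamata-Viehweg vanishing. Hence $\chi(X,\sO_X)=1$, and we may identify $\Pic(X)$ with $H^2(X,\Z)$. The next lemma is the argument of \cite{OP20} and \cite{Li26}.

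\begin{lemma}\label{spin}
Let $X$ be a weak Fano $n$-fold.
\begin{enumerate}
\item If $w_2(X)=0$, then $K_X$ is divisible by $2$ in $\Pic(X)$, and $\Ah(X)=0$.
\item If $X$ is homotopy equivalent to a Ricci-flat manifold $Y$, then $Y$ is simply connected and $w_2(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Pic(X)=H^2(X,\Z)$, we can write $K_X=2L$. As $-L$ is nef and big, $H^q(X,L)=0$ for $q<n$. By Serre duality, $h^n(X,L)=h^0(X,L)=0$. So $\Ah(X)=\chi(X,L)=0$ by \eqref{rr}.

(2) The manifold $Y$ is simply connected because $X$ is. Thus $H^2(Y,\Z)$ has no torsion, and $c_1(Y)=0$ in this group. Now apply Theorem \ref{wu}(1).
\end{proof}

By the Beauville-Bogomolov decomposition \cite{Be83}, a simply connected Ricci-flat manifold is a product of Calabi-Yau manifolds of dimension at least $3$ and of hyperk\"ahler manifolds, the latter including K3 surfaces. For such a factor $Z$, formula \eqref{rr} gives
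\begin{equation}\label{chi}
\Ah(Z)=\chi(Z,\sO_Z)=
\begin{cases}
1+(-1)^m & \text{for a Calabi-Yau $m$-fold,}\\
m+1 & \text{for a hyperk\"ahler $2m$-fold.}
\end{cases}
\end{equation}

In Section \ref{s6} we shall use Wall's classification \cite[Theorem 5]{Wa66}.

\begin{theorem}\label{wall}
Let $M$ be a simply connected oriented manifold of real dimension $6$ with torsion free homology and $w_2(M)=0$. Then $M$ is determined up to diffeomorphism by $b_3(M)$ and the group $H^2(M,\Z)$, equipped with the trilinear cup form and the linear form given by $p_1(M)$.
\end{theorem}

\section{Extremal rays and the cohomology algebra}\label{s3}

In this section $X$ is a weak Fano $n$-fold, so that $H^2(X,\R)$ is spanned by divisor classes. By an \emph{extremal ray} we mean a $K_X$-negative extremal ray $R$ of the cone of curves. Its length $\ell(R)$ is the least value of $-K_X\cdot C$ on rational curves $C$ with class in $R$. The ray has a contraction $f:X\to Z$ with connected fibers, and the hyperplane $R^\perp\subset H^2(X,\R)$ is spanned by pull-backs of line bundles on $Z$; see \cite[Theorem 3.7]{KM98}. Let $\Exc(f)$ be the union of the fibers of positive dimension. It is a closed subset of $X$, possibly equal to $X$.

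We need the inequality of Ionescu \cite{Io86} and Wi\'sniewski \cite[Theorem 1.1]{Wi91}.

\begin{theorem}\label{iw}
If $F$ is an irreducible component of a positive dimensional fiber of $f$, then
$$\dim \Exc(f)+\dim F\ \ge\ n+\ell(R)-1\,.$$
\end{theorem}

Fix a basis of each $H^j(X,\R)$, and define a polynomial on $H^2(X,\R)$ by
$$\delta(\alpha)=\prod_{k=1}^n\det\bigl(\alpha^k:H^{n-k}(X,\R)\to H^{n+k}(X,\R)\bigr)\,.$$
By the hard Lefschetz theorem, $\delta$ is not identically zero. The following lemma is due to Wi\'sniewski \cite{Wi98}; we include the short proof.

\begin{lemma}\label{lef}
If $\ell(R)\ge2$, then $\delta$ vanishes on $R^\perp$.
\end{lemma}

\begin{proof}
Let $E$ be an irreducible component of $\Exc(f)$ of maximal dimension. Put $e=\dim E$ and $s=\dim f(E)$. Take a general point $x\in E$ and an irreducible component $F$ of $f^{-1}(f(x))$ through $x$. Then $F\subset\Exc(f)$. Since $E$ is the only component of $\Exc(f)$ through $x$, we have $F\subset E$, and hence $\dim F\le e-s$. Theorem \ref{iw} gives $2e-s\ge n+1$. So the integer $k=2e-n$ satisfies
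$$s<k\le n\,.$$
The class $[E]$ is a non-zero element of $H^{2n-2e}(X,\R)=H^{n-k}(X,\R)$. If $\alpha\in R^\perp$, then $\alpha|_E$ is pulled back from $f(E)$, and $H^{2k}(f(E),\R)=0$ because $k>s$. Therefore $\alpha^k\cdot[E]=0$, and $\delta(\alpha)=0$.
\end{proof}

\begin{proposition}\label{inv}
Let $G$ be a connected Lie group acting continuously on $H^*(X,\R)$ by automorphisms of graded algebras.
\begin{enumerate}
\item Let $C$ be a curve spanning an extremal ray of length at least $2$. Then there is a continuous homomorphism $\lambda:G\to\R_{>0}$ such that
$$(g\alpha)\cdot C=\lambda(g)\,(\alpha\cdot C)\qquad\text{for all } g\in G,\ \alpha\in H^2(X,\R)\,.$$
\item If $X$ is Fano and $\iota_X\ge2$, then $G$ preserves the nef cone of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiplication by $(g\alpha)^k$ equals $g\circ\alpha^k\circ g^{-1}$. Hence $\delta\circ g$ is a non-zero constant multiple of $\delta$, and $G$ permutes the hyperplanes on which $\delta$ vanishes. These correspond to linear factors of $\delta$, so they are finite in number. Being connected, $G$ preserves each of them. By Lemma \ref{lef}, it preserves the hyperplane orthogonal to $C$. So $G$ multiplies the linear form $\alpha\mapsto\alpha\cdot C$ by a continuous character $\lambda$, which is positive because $G$ is connected.

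(2) By the cone theorem, a class on a Fano manifold is nef if and only if it is non-negative on all extremal rays. Each of these has length at least $\iota_X$, so (1) applies.
\end{proof}

\section{Products: Proof of Theorem \ref{thmC}}\label{s4}

A direct factor of a Fano manifold $X$ is Fano, of pseudoindex at least $\iota_X$. By induction we may therefore assume that $r=2$. Put $n=\dim X$, and let
$$\varphi:X\to M_1\times M_2$$
be a p-equivalence. The manifolds $M_i$ are simply connected. By means of $\varphi$ and the K\"unneth formula we identify
\begin{align*}
H^*(X,\R)&=H^*(M_1,\R)\otimes H^*(M_2,\R)\,,\\
\Pic(X)&=H^2(M_1,\Z)\oplus H^2(M_2,\Z)\,.
\end{align*}
Choose an ample line bundle $A$ on $X$, and write $A=A_1+A_2$ accordingly.

\begin{claim}\label{c1}
The line bundles $A_1$ and $A_2$ are nef. The manifold $M_i$ has even real dimension $2n_i$, and $A_i^{n_i}\ne0$, $A_i^{n_i+1}=0$ in $H^*(X,\R)$.
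\end{claim}

\begin{proof}
Let $(s,t)\in\R_{>0}^2$ act on $H^a(M_1,\R)\otimes H^b(M_2,\R)$ as multiplication by $s^at^b$. This is an action by automorphisms of graded algebras. By Proposition \ref{inv}(2), the class $sA_1+tA_2$ is nef for all $s,t>0$. Letting $s$ or $t$ tend to $0$, we see that $A_1$ and $A_2$ are nef.

Since $A^n\neq0$, we have $A_1^{n_1}A_2^{n_2}\ne0$ for some $n_1,n_2$ with $n_1+n_2=n$. Then $2n_i\le\dim_\R M_i$. The dimensions of $M_1$ and $M_2$ add up to $2n$, so equality holds for both $i$. The claim follows.
\end{proof}

We orient $M_i$ so that $\int_{M_i}A_i^{n_i}>0$. As $A^n=\binom{n}{n_1}A_1^{n_1}A_2^{n_2}$, the map $\varphi$ then has degree $1$.

By the base point free theorem \cite[Theorem 3.3]{KM98}, nef line bundles on $X$ are semi-ample. After replacing $A$ by a multiple, we thus obtain surjective morphisms $f_i:X\to X_i$ onto normal projective varieties, and ample line bundles $H_i$ on $X_i$, such that
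$$f_{i*}\sO_X=\sO_{X_i}\,,\qquad A_i=f_i^*H_i\,.$$
Claim \ref{c1} shows that $\dim X_i=n_i$.

\begin{claim}\label{c2}
The morphism $f=(f_1,f_2):X\to X_1\times X_2$ is an isomorphism.
\end{claim}

\begin{proof}
Let $H=H_1\boxtimes H_2$. Since $f^*H=A$ is ample, $f$ is finite. It is surjective because $n_1+n_2=n$.

Write $c_1(X)=\gamma_1+\gamma_2$ with $\gamma_i\in H^2(M_i,\Z)$, and consider the polynomials
$$Q_i(m)=\int_{M_i}e^{\,mA_i+\gamma_i/2}\,\Acl(M_i)\,.$$
As $\varphi$ is a p-equivalence, $\Acl(X)=\Acl(M_1)\,\Acl(M_2)$. So \eqref{rr} gives
$$\chi(X,m_1A_1+m_2A_2)=Q_1(m_1)\,Q_2(m_2)$$
for all integers $m_1,m_2$. In particular $Q_1(0)Q_2(0)=\chi(X,\sO_X)=1$, and therefore
\begin{equation}\label{mult}
\chi(X,mA)=\chi(X,mA_1)\,\chi(X,mA_2)\,.
\end{equation}
By Kodaira vanishing, a nef line bundle on a Fano manifold has no higher cohomology. Hence for all $m\ge0$, equation \eqref{mult} reads
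$$h^0(X,mA)=h^0(X_1,mH_1)\,h^0(X_2,mH_2)=h^0(X_1\times X_2,mH)\,.$$
Comparing the leading terms as $m\to\infty$, we find $A^n=H^n$. On the other hand $A^n=\deg(f)\,H^n$. Thus $f$ is finite and birational. Since $X_1\times X_2$ is normal, $f$ is an isomorphism.
\end{proof}

From now on we identify $X$ with $X_1\times X_2$. Then $X_1$ and $X_2$ are smooth and Fano. Let $j_i:X_i\to X$ be the inclusion of a fiber of the projection to the other factor, and put
$$\varphi_i=\mathrm{pr}_i\circ\varphi\circ j_i:X_i\to M_i\,.$$
Let $u_i$ and $v_i$ in $H^{2n_i}(X,\R)$ be the pull-backs of the class of a point of $M_i$ and of $X_i$ respectively. These are integral classes, and $\int_Xu_1u_2=\int_Xv_1v_2=1$.

\begin{claim}\label{c3}
We have $u_i=v_i$, and $\varphi_i$ is a homotopy equivalence.
\end{claim}

\begin{proof}
The class $A_i^{n_i}$ is a positive multiple of $u_i$, and also of $v_i$. So $v_i=k_iu_i$ with $k_i>0$. The numbers $k_1=\int_Xv_1u_2$ and $k_2=\int_Xu_1v_2$ are integers, and $k_1k_2=\int_Xv_1v_2=1$. Hence $k_1=k_2=1$.

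Since $v_2$ is the class of $j_1(X_1)$, we get $\deg\varphi_1=\int_Xu_1v_2=1$, and likewise $\deg\varphi_2=1$. By Poincar\'e duality, the maps
$$\varphi_i^*:H^*(M_i,\F)\to H^*(X_i,\F)$$
are injective for every field $\F$. The K\"unneth formula gives
$$\dim H^*(M_1,\F)\cdot\dim H^*(M_2,\F)=\dim H^*(X_1,\F)\cdot\dim H^*(X_2,\F)\,,$$
so both maps are bijective. As this holds for all fields, $\varphi_i$ induces an isomorphism on integral homology. Both $X_i$ and $M_i$ are simply connected, and we conclude by Whitehead's theorem.
\end{proof}

\begin{claim}\label{c4}
The map $\varphi_i$ is a p-equivalence.
\end{claim}

\begin{proof}
By symmetry we take $i=1$. By the K\"unneth formula for $X_1\times X_2$, the kernel of $j_1^*:H^*(X,\R)\to H^*(X_1,\R)$ is the annihilator of $v_2$. Since $v_2=u_2$, this kernel contains $H^b(M_2,\R)$ for all $b>0$. The normal bundle of $j_1(X_1)$ is trivial. So the total Pontrjagin classes in real cohomology satisfy
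$$p(X_1)=j_1^*\,p(X)=j_1^*\bigl(p(M_1)\,p(M_2)\bigr)=\varphi_1^*\,p(M_1)\,,$$
as required.
\end{proof}

Theorem \ref{thmC} is proved.

\begin{remark}
Theorem \ref{thmC} fails for weak Fano manifolds, even if $K_X$ is divisible by $2$. The Hirzebruch surface $\PP(\sO_{\PP^1}\oplus\sO_{\PP^1}(2))$ is diffeomorphic to $S^2\times S^2$, but it is not a product.
\end{remark}

\section{Ricci-flat Manifolds: Proof of Theorems \ref{thmA} and \ref{thmB}}\label{s5}

We begin with a remark on Calabi-Yau manifolds. Restrictions of this kind on the Hodge structure of a cohomology algebra were studied by Voisin \cite{Vo08}.

\begin{lemma}\label{indec}
A Calabi-Yau $m$-fold $Z$ with $m\ge3$ is not homotopy equivalent to a product $V\times W$ of projective manifolds of positive dimension.
\end{lemma}

\begin{proof}
Otherwise we identify $H^*(Z,\C)$ with $H^*(V,\C)\otimes H^*(W,\C)$. Let $a$ and $b$ be ample classes on $V$ and $W$, and let $\omega$ span $H^{m,0}(Z)$. Since $H^2(Z,\C)=H^{1,1}(Z)$, we have $\omega a=\omega b=0$ for reasons of type. So $\omega$ is annihilated by $a^{\dim V}$ and by $b^{\dim W}$, which means that
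$$\omega\in H^{>0}(V,\C)\otimes H^{>0}(W,\C)\,.$$
Thus $\omega$ is a sum of products of two classes whose degrees lie strictly between $0$ and $m$. On $Z$, a class of such a degree $p$ has no component of type $(p,0)$. Hence $\omega$ has no component of type $(m,0)$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmB}.}
By Theorem \ref{wu}(3) we may assume that $X$ and $Y$ are p-equivalent. By Lemma \ref{spin}, $Y$ is simply connected and $K_X$ is divisible by $2$. In particular $\iota_X\ge2$. Let
$$Y\simeq Y_1\times\dots\times Y_r$$
be the Beauville-Bogomolov decomposition. Theorem \ref{thmC} yields a splitting $X\simeq X_1\times\dots\times X_r$ which satisfies (2). Applying Lemma \ref{spin} to $X_i$ and $Y_i$, we obtain
$$\Ah(Y_i)=\pm\Ah(X_i)=0$$
for every $i$. In view of \eqref{chi}, this proves (1). Assertion (3) now follows from Lemma \ref{indec}. \qed

\medskip
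\noindent{\it Proof of Theorem \ref{thmA}.}
Suppose that $X$ is homeomorphic to a Ricci-flat manifold, and take the splitting of Theorem \ref{thmB}. Since $\dim X$ is even and $\dim X_1$ is odd, we have $r\ge2$, and the Fano manifold $X_2\times\dots\times X_r$ has odd dimension. This contradicts the assumption on $X$. \qed

\section{Fivefolds and Sixfolds: Proof of Theorem \ref{thmD}}\label{s6}

\noindent{\it Proof of Theorem \ref{thmD}(1).}
Suppose that a Fano $5$-fold $X$ is diffeomorphic to a Ricci-flat manifold $Y$. By Theorem \ref{thmB}, $Y$ is a Calabi-Yau $5$-fold. This case is excluded by a classical argument of Hitchin \cite{Hi74}, which we recall.

On a spin manifold of real dimension $10$, the complex dimension of the space of positive harmonic spinors has a parity which does not depend on the metric. The spin structure of $Y$ is unique, and for a K\"ahler metric on $Y$ this space is
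$$H^0(Y,\sO_Y)\oplus H^2(Y,\sO_Y)\oplus H^4(Y,\sO_Y)\simeq\C\,.$$
On the other hand, $X$ carries a metric of positive Ricci curvature by Yau's theorem \cite{Ya78}. For this metric the space is zero, by the Lichnerowicz formula. This is a contradiction. \qed

\medskip
Recall that a del Pezzo $3$-fold is a Fano $3$-fold $V$ with $-K_V=2H$ for some line bundle $H$, and that its degree is $H^3$.

\begin{lemma}\label{three}
Let $V$ be a Fano $3$-fold which is p-equivalent to a Calabi-Yau $3$-fold $Z$. Then $V$ is a del Pezzo $3$-fold of degree at most $4$, and $V$ is diffeomorphic to $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{spin}, $V$ is a del Pezzo $3$-fold. Moreover $b_3(V)=b_3(Z)\ge2$. According to the classification (\cite[Theorem 8.11]{Fj90}, \cite{IP99}), those of degree at least $5$ have $b_3=0$. The others form four families:
\begin{gather*}
(6)\subset\PP(1,1,1,2,3)\,,\qquad (4)\subset\PP(1,1,1,1,2)\,,\\
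(3)\subset\PP^4\,,\qquad (2)\cap(2)\subset\PP^5\,.
\end{gather*}
Their homology is torsion free, by the Lefschetz theorem for smooth weighted complete intersections. Orient $Z$ so that the given p-equivalence has degree $1$. It then identifies all the invariants in Theorem \ref{wall}, so $V$ and $Z$ are diffeomorphic.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmD}(2).}
The condition is clearly sufficient. Conversely, the only way to write $6$ as a sum of odd integers $\ge3$ is $3+3$. So the condition is necessary by Theorem \ref{thmB} and Lemma \ref{three}. Thus an example for Problem \ref{prob} in dimension $6$ gives one in dimension $3$. The square of an example in dimension $3$ is one in dimension $6$. \qed

\section{Homotopy Equivalences: Proof of Theorem \ref{thmE}}\label{s7}

We apply Proposition \ref{inv} to a second group, the circle which defines the Hodge decomposition.

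\begin{lemma}\label{circle}
Let $\varphi:X\to Y$ be a homotopy equivalence from a weak Fano manifold to a K\"ahler manifold. Let $C\subset X$ be a curve spanning an extremal ray of length at least $2$. Then $\varphi^*\sigma\cdot C=0$ for all $\sigma\in H^{2,0}(Y)$.
\end{lemma}

\begin{proof}
Let $z\in U(1)$ act on $H^{p,q}(Y)$ as multiplication by $z^{p-q}$. This action commutes with complex conjugation and respects cup products. Through $\varphi^*$ it gives an action on the graded algebra $H^*(X,\R)$. The character $\lambda$ of Proposition \ref{inv}(1) is trivial, since $U(1)$ is compact. After extending scalars to $\C$, we get
$$z^2\,(\varphi^*\sigma\cdot C)=\varphi^*\sigma\cdot C$$
for all $z\in U(1)$. The lemma follows.
\end{proof}

Now let $\varphi:X\to Y$ be a homotopy equivalence, with $X$ weak Fano and $Y$ Ricci-flat. By Lemma \ref{spin}, $Y$ is simply connected, $\Ah(X)=0$, and all extremal rays of $X$ have length at least $2$.

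\medskip
\noindent{\it Proof of Theorem \ref{thmE}(1).}
If $X$ is Fano, its extremal rays span $H_2(X,\R)$. So $H^{2,0}(Y)=0$ by Lemma \ref{circle}, and $Y$ has no hyperk\"ahler factor. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thmE}(2).}
Here $Y$ is a hyperk\"ahler $4$-fold, a Calabi-Yau $4$-fold or a product of two K3 surfaces.

Suppose first that $Y$ is hyperk\"ahler. Since $K_X$ is not nef, some curve $C\subset X$ spans an extremal ray. The small deformations $Y_t$ of $Y$ are K\"ahler structures on the same differentiable manifold, so Lemma \ref{circle} applies to each of them. By the local Torelli theorem \cite[Th\'eor\`eme 5]{Be83}, the lines $H^{2,0}(Y_t)$ fill a non-empty open subset of a smooth quadric in $\PP(H^2(Y,\C))$. This quadric has positive dimension, as $b_2(Y)\ge3$, so these lines span $H^2(Y,\C)$. Hence $C$ is orthogonal to all of $H^2(X,\C)$, which is absurd.

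In the other two cases $\Ah(Y)$ equals $2$ or $4$, by \eqref{chi}. On an oriented manifold of real dimension $8$, the $\Ah$-genus and the signature $\tau$ are given by
$$5760\,\Ah=7p_1^2-4p_2\,,\qquad 45\,\tau=7p_2-p_1^2\,.$$
Eliminating $p_2$, we obtain
\begin{equation}\label{896}
896\,\Ah=p_1^2-4\tau\,.
\end{equation}
Let $\varepsilon=\pm1$ be the degree of $\varphi$. Then $\tau(X)=\varepsilon\,\tau(Y)$, and $p_1(X)^2\equiv\varepsilon\, p_1(Y)^2$ modulo $3$ by Theorem \ref{wu}(2). As $896$ is prime to $3$, equation \eqref{896} gives
$$\Ah(Y)\equiv\varepsilon\,\Ah(X)=0\pmod 3\,.$$
This contradiction completes the proof. \qed

\section{The remaining case}\label{s8}

The next statement summarizes what is left of Problem \ref{prob}.

\begin{corollary}\label{equiv}
The following assertions are equivalent.
\begin{enumerate}
\item No Fano manifold is p-equivalent to a Ricci-flat manifold.
\item No Fano manifold of even dimension is p-equivalent to a Ricci-flat manifold.
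\item No Fano manifold of odd dimension is p-equivalent to a Calabi-Yau manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). The square of a counterexample to (3) is a counterexample to (2). Finally, (3) implies (1) by Theorem \ref{thmB}.
\end{proof}

A threefold constructed by Beauville shows why the odd-dimensional case is of a different nature.

\begin{proposition}\label{beau}
Let $V$ be a del Pezzo $3$-fold of degree $2$. There is a projective Ricci-flat $3$-fold $Z$ with an isomorphism of graded rings
$$H^*(Z,\Z)/\mathrm{torsion}\ \simeq\ H^*(V,\Z)$$
which respects the orientations and the Pontrjagin classes. Consequently the same holds for the $6$-folds $Z\times Z$ and $V\times V$.
\end{proposition}

\begin{proof}
By \cite{Be99}, there is a smooth intersection $\tilde Z\subset\PP^7$ of four quadrics on which the quaternion group of order $8$ acts freely, through its regular representation. Let $Z$ be the quotient. The hyperplane bundle $\tilde H$ descends to a line bundle $H$ on $Z$. On $\tilde Z$ we have
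$$b_1=0\,,\quad b_2=1\,,\quad \tilde H^3=16\,,\quad p_1=(8-4\cdot4)\tilde H^2\,,\quad c_3=-128\,.$$
Hence $Z$ has Euler number $-16$, and
\begin{equation}\label{num}
b_1=0\,,\quad b_2=1\,,\quad b_3=20\,,\quad H^3=2\,,\quad p_1=-8H^2
\end{equation}
modulo torsion. Since $H^3=2$, the class $H$ generates $H^2(Z,\Z)$ modulo torsion. The quartic $V\subset\PP(1,1,1,1,2)$ with its ample generator $H$ satisfies \eqref{num} as well; indeed $p_1(V)=(4+4-16)H^2$, and $b_3(V)=20$ by \cite{IP99}. By Poincar\'e duality, the data \eqref{num} determine the cohomology ring modulo torsion, because unimodular alternating forms of equal rank are isomorphic. The last assertion follows from the K\"unneth formula.
\end{proof}

Of course $Z$ is not simply connected, so it is not homeomorphic to $V$. But the proposition shows that a negative answer to Question \ref{q3}, and hence any removal of the exception in Theorem \ref{thmA}, has to use more of the topology than the cohomology ring and the Pontrjagin classes modulo torsion.

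\end{document}
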